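\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Sg}{S_{\rm gen}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}

\title{Islands in Anisotropic and Inhomogeneous Universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We constrain entanglement islands in universes whose matter entropy is extensive, assuming no symmetry of the universe or of the island. A boundary component of genus $g$ obeys $\int(8\pi G_N\rho+\Lambda)\,dA\leq 4\pi(1-g)$, up to a correction per unit area that vanishes in the semiclassical limit. The bound is attained for every genus. For $\Lambda\geq0$, an island must therefore be bounded by spheres no larger than the horizon scale. Such islands exist, even in homogeneous universes. They occur in closed Kantowski-Sachs universes, above a threshold that we determine, but in no Bianchi universe. Thus a negative cosmological constant ceases to be necessary once isotropy is dropped.
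\end{abstract}

\section{Introduction}

Let a nongravitating system $R$ be entangled with a gravitating spacetime $M$. The island rule computes the entropy of $R$ by adjoining to it a region $I\subset M$, at the price of the Bekenstein-Hawking entropy of $\partial I$~\cite{EW,Penington,AEMM,AMMZ}. For Hawking radiation this yields the Page curve, and it indicates that the black hole interior is encoded in the radiation. The rule makes no reference to black holes, so one can ask which parts of a cosmological spacetime can be encoded in the same way.

Hartman, Jiang, and Shaghoulian~\cite{HJS} derived three necessary conditions on $I$ that are independent of $R$. In a flat Friedmann-Robertson-Walker (FRW) universe with radiation, they found spherical islands only for $\Lambda<0$. Bousso and Wildenhain~\cite{BW} added a fourth condition and treated closed and open FRW universes (see also Ref.~\cite{ENN}). They showed that an entire closed universe can be an island for any $\Lambda$. But a spherical \emph{proper} island, one with a boundary, again requires a sufficiently negative $\Lambda$. Candidates passing the necessary conditions were later reported for other equations of state~\cite{BHW} and in a Bianchi I model~\cite{BHS}.

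These analyses assume homogeneity, and they test spheres or ellipsoids at a fixed cosmic time. They leave open whether the need for $\Lambda<0$ is a property of islands or a consequence of symmetry. Here we remove all symmetry assumptions. We find a sharp inequality that replaces the requirement $\Lambda<0$, and we determine which classes of homogeneous universes have proper islands when $\Lambda\geq 0$.

\paragraph{Outline and Summary}
Table~\ref{tab} lists the results. In Sec.~\ref{prelim} we state our assumptions. The entropy of matter is extensive, as in Refs.~\cite{HJS,BW}, and islands have the standard maximin properties~\cite{Wall,AEPU}.

\begin{table}[t]
\centering
\caption{Proper islands without isotropy. The first and fourth rows assume that the thermal wavelength is below the Hubble scale, Eq.~\eqref{thermal}. The second and third assume a boundary that is smooth in the sense of Eq.~\eqref{regime}.}
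\label{tab}
\medskip
\begin{tabular}{p{6.3cm}p{8.4cm}}
\toprule
\textbf{Universe} & \textbf{Proper islands}\\ \midrule
$\Lambda\geq0$, sliced with nonpositive scalar curvature & None\\ \midrule
arbitrary, any $\Lambda$ & Each boundary component obeys $\int(8\pi G_N\rho+\Lambda)\,dA\lesssim4\pi(1-g)$; attained for all $g$\\ \midrule
arbitrary, $\Lambda\geq 0$ & Bounded by spheres with $A\lesssim 4\pi/(8\pi G_N\bar\rho+\Lambda)$\\ \midrule
Bianchi I--IX, $\Lambda\geq0$ & None\\ \midrule
closed Kantowski-Sachs, time-symmetric, $\Lambda\geq0$ & Exist if $\ell>1/(G_Ns)$; none if $\ell\leq 1/(G_Ns)-4\pi b$ (circle length $\ell$, sphere radius $b$)\\ \bottomrule
\end{tabular}
\end{table}

In Sec.~\ref{inhom} we derive two new necessary conditions, which hold for every $R$. Condition 5 states that in \emph{any} time slicing, each component of $\partial I$ has a point where the spatial curvature is large enough to balance the energy density. Condition 6, our main result, is the area-genus bound quoted in the abstract. It implies that a boundary much larger than the horizon scale requires $\Lambda\lesssim-8\pi G_N\bar\rho$, where $\bar\rho$ is the mean density on the boundary. This is the part of the FRW result that survives in general. We then construct islands that attain the bound.

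In Sec.~\ref{hom} we consider homogeneous universes with $\Lambda\geq0$. Condition 5 excludes all Bianchi types except IX, and an isoperimetric estimate excludes type IX. This leaves the Kantowski-Sachs universes, which do contain proper islands.

Condition 6 has classical relatives. Stable minimal surfaces and black hole horizons obey restrictions on topology and area, obtained from the second variation of area and the Gauss-Bonnet theorem~\cite{Hawking,SY,HSN,Gibbons,Woolgar,Senovilla}; see Ref.~\cite{EF} for stability in holography. We borrow the use of Gauss-Bonnet from this work. But those theorems do not apply to islands, whose boundaries need be neither classically extremal nor classically stable. In a thermofield double at temperature $T=1/\beta$, the second variation of $4G_NS(I\cup R)$ per unit area is of order $G_Ns/\beta\sim G_N\rho$, where $s$ is the entropy density. This is as large as the quantity we wish to bound. We will instead use a finite deformation, large compared to $\beta$ and small compared to the curvature radius.

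Islands with positive vacuum energy are known in two-dimensional de Sitter gravity~\cite{HJS,BKU,ACHPR}, and bag-of-gold geometries are a familiar setting for the island rule~\cite{review}. Our examples are related to both. They serve to show that the bound is sharp and that homogeneous radiation suffices.

\paragraph{Scope and Relevance to Our Universe}
Ref.~\cite{BW} argued that structure on small scales should not affect the search for islands. Sec.~\ref{curv} gives a precise version of this expectation. No component of an island boundary fits inside a region that has a slicing whose three principal expansion rates all exceed $2G_Ns$. The density contrast need not be small. For the radiation in the present universe, $G_Ns$ is about $10^{-34}$ times the Hubble rate. On the other hand, $\Lambda>0$ does not by itself rule out a proper island whose boundary lies beyond our horizon.

Our results do not cover the islands of evaporating black holes, for which the relevant entropy is not extensive. We also do not classify homogeneous universes with $\Lambda<0$, or Kantowski-Sachs universes without a moment of time symmetry.

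\section{Preliminaries}
\label{prelim}

\subsection{Island Rule and Maximin}

Let $M$ be an orientable, globally hyperbolic, four-dimensional solution of
\begin{equation}
G_{ab}+\Lambda g_{ab}=8\pi G_NT_{ab}~.
\end{equation}
We set $\hbar=1$. Cauchy slices are achronal and need only be Lipschitz. For a region $J$ of a Cauchy slice $\Sigma$, we write $\bar J=\Sigma\setminus J$ and
\begin{equation}
\Sg(J\cup R)=\frac{A(\partial J)}{4G_N}+S(J\cup R)~,
\end{equation}
where $S$ is the renormalized von Neumann entropy. A compact region is quantum extremal if this quantity is stationary under deformations of its boundary. The island $I$ of $R$ is the quantum extremal region with the smallest $\Sg(I\cup R)$.

The empty set always competes in this minimization, and so does all of $M$ if space is closed. We call $I$ \emph{proper} if it has a boundary and strictly beats these trivial candidates. We take $\partial I$ to be smooth and spacelike.

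We will use two standard properties of the prescription:
\begin{itemize}
\item[(M1)] There is a Cauchy slice containing $\partial I$ on which $I$ minimizes $\Sg(J\cup R)$.
\item[(M2)] If $I'$ is quantum extremal, then every Cauchy slice contains a compact region $J$ with $\Sg(J\cup R)\leq\Sg(I'\cup R)$.
\end{itemize}
The first expresses the equivalence of the island rule with quantum maximin~\cite{Wall,AEPU}. The second follows from quantum focusing~\cite{QFC}, with $J$ the part of the slice in the domain of dependence of $I'$~\cite{AEPU,finder}. Neither is a mathematical theorem, and we adopt both as part of the semiclassical framework. Condition 5 uses neither, and Condition 6 uses only (M1).

\subsection{Matter with Extensive Entropy}

We assume that the matter has a rest frame $U^a$ with energy density $\rho>0$, and that its smallest principal pressure $p$ obeys $\rho+p>0$. Then for every unit timelike vector $v$,
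\begin{equation}\label{stress}
T_{ab}v^av^b\geq\rho+(\rho+p)\left[(U\cdot v)^2-1\right]~,
\end{equation}
with equality for a perfect fluid. The main example is radiation, with $p=\rho/3$ and $s=4\rho/3T$.

Extensivity means that there is a conserved, future-directed entropy current $s^a$ with the following property. For nested regions $J\subset J'$ of any Cauchy slice,
\begin{equation}\label{extensive}
S(J')-S(J)=\Phi(J'\setminus J)~,
\end{equation}
where $\Phi$ is the flux of $s^a$. This is the covariant form of the model of Refs.~\cite{HJS,BW}. It neglects effects on the thermal scale $\beta$, and all of our statements are made within it.

The entropy $S(J\cup R)$ depends on how the matter is purified, but its variation is bounded. Strong subadditivity and weak monotonicity give
\begin{equation}
S(\bar J')-S(\bar J)\leq S(J'\cup R)-S(J\cup R)\leq S(J')-S(J)~.
\end{equation}
The boundary divergences are the same in all three expressions, so these inequalities hold for renormalized entropies. Hence, for every $R$,
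\begin{equation}\label{lipschitz}
|S(J'\cup R)-S(J\cup R)|\leq\Phi(J'\setminus J)~.
\end{equation}

\subsection{The Four Known Conditions without Symmetry}

Let $X$ be a vector normal to $\partial I$. For a tangent vector $e$, let $B_Xe$ be the tangential part of $\nabla_eX$. The expansion along $X$ is $\theta_X=\tr B_X$.

Apply Eq.~\eqref{lipschitz} to an infinitesimal deformation along a null normal $k$. Since $\Sg(I\cup R)$ is stationary, $|\theta_k|\leq4G_N|s\cdot k|$. This says that $I$ and $\bar I$ are both quantum normal~\cite{HJS}. A future-directed causal normal vector is a nonnegative combination of the two future-directed null normals, so
\begin{equation}\label{c23}
|\theta_v|\leq4G_N|s\cdot v|\quad\mbox{for every causal normal $v$.}\qquad\mbox{(Conditions 2 and 3)}
\end{equation}

Conditions 1 and 4 state that the entropy in $I$~\cite{HJS}, and for closed $M$ the entropy in $\bar I$~\cite{BW}, exceed $A(\partial I)/4G_N$. Property (M2) transfers them to any Cauchy slice $\Sigma$. If $I$ is a proper island, the region $J\subset\Sigma$ supplied by (M2) also beats the trivial candidates. Thus $A(\partial J)/4G_N$ is less than $S(R)-S(J\cup R)$, and for closed $M$ it is less than $S(\Sigma\cup R)-S(J\cup R)$. By Eq.~\eqref{lipschitz}, \emph{every} Cauchy slice of a closed universe with a proper island contains a region $J$ with
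\begin{equation}\label{c14}
\frac{A(\partial J)}{4G_N}<\min\{\Phi(J),\Phi(\bar J)\}~.\qquad\mbox{(Conditions 1 and 4)}
\end{equation}

\section{Inhomogeneous Universes}
\label{inhom}

In this section, $\sigma$ denotes a connected component of the boundary of an island. It may have any shape, and it need not lie on a preferred time slice.

\subsection{Spatial Curvature at the Island Boundary}
\label{curv}

Choose any smooth function $f$ near $\sigma$ that has timelike gradient and increases to the future. Its level sets have future unit normal $N^a=-\alpha\nabla^af$, with $\alpha>0$. Let $K_{ij}=\nabla_iN_j$ be their extrinsic curvature, $K$ its trace, and $\cR$ their scalar curvature. We write $\rho_N=T_{ab}N^aN^b$ and $s_N=-s\cdot N$.

We begin with a barrier argument of the kind used in Refs.~\cite{MS,barriers}. At a critical point of $f|_\sigma$, the surface is tangent to a level set, so $N$ is normal to $\sigma$. Let $\tau$ be the trace of $K_{ij}$ over the tangent plane of $\sigma$. The Hessian of $f$ has trace $-\tau/\alpha$ on this plane, and the mean curvature of $\sigma$ contributes $\theta_N/\alpha$ to the intrinsic Laplacian. Hence
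\begin{equation}
\Delta_\sigma f=\frac{\theta_N-\tau}{\alpha}~.
\end{equation}
Since $\sigma$ is compact, it has an earliest point, where $\Delta_\sigma f\geq0$, and a latest point, where $\Delta_\sigma f\leq 0$. By Eq.~\eqref{c23},
\begin{equation}\label{tau}
\tau\leq4G_Ns_N\ \mbox{ at the earliest point,}\qquad
\tau\geq-4G_Ns_N\ \mbox{ at the latest point.}
\end{equation}
In particular, the principal expansion rates cannot all exceed $2G_Ns_N$ everywhere on $\sigma$.

One might hope to satisfy Eq.~\eqref{tau} by anisotropy, with one direction contracting while the others expand. The Hamiltonian constraint limits this. The tangential block of $K_{ij}$ has trace $\tau$, and the remaining diagonal entry is $K-\tau$. So $K_{ij}K^{ij}\geq\tau^2/2+(K-\tau)^2$, and
\begin{equation}\label{constraint}
16\pi G_N\rho_N+2\Lambda-\cR=K^2-K_{ij}K^{ij}\leq2\tau K-\tfrac32\tau^2\leq 2\tau K~.
\end{equation}
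If $K>0$ on all of $\sigma$, we evaluate this at the earliest point. If $K<0$ on all of $\sigma$, we evaluate it at the latest point. In both cases $2\tau K\leq8G_Ns_N|K|$. Otherwise $K$ vanishes somewhere on $\sigma$, and there $K^2-K_{ij}K^{ij}\leq0$. We obtain a fifth condition: for every slicing, $\sigma$ contains a point where
\begin{equation}\label{c5}
\cR\geq16\pi G_N\rho_N+2\Lambda-8G_Ns_N|K|~.\qquad\mbox{(Condition 5)}
\end{equation}

The last term is small for ordinary thermal matter. We say that a slicing is in the \emph{thermal regime} if
\begin{equation}\label{thermal}
s_N|K|\leq\pi\rho_N~,\qquad 4\pi G_Ns_N^2\leq\rho_N~.
\end{equation}
For radiation at rest, these read $|K|\leq3\pi T/4$ and $8\pi G_N\rho\leq9T^2/8$. They require the thermal wavelength to fit inside the Hubble scale. The same bounds on $T$ suffice for radiation moving with Lorentz factor $\gamma$, since $s_N=\gamma s$ and $\rho_N\geq\gamma^2\rho$. The second inequality in Eq.~\eqref{thermal} will be needed only in Sec.~\ref{IX}. With the first, Condition 5 implies
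\begin{equation}\label{c5b}
\cR\geq8\pi G_N\rho_N+2\Lambda\quad\mbox{somewhere on }\sigma~.
\end{equation}

Thus, for $\Lambda\geq0$, no island boundary lies in a region with a slicing that is in the thermal regime and has $\cR\leq0$. This holds however anisotropic or inhomogeneous the slices are.

\subsection{Area and Topology of the Island Boundary}
\label{area}

The idea is easiest to see on a time-symmetric slice. Push $\sigma$ outward by a distance $\varepsilon$. By Eqs.~\eqref{lipschitz} and \eqref{c23}, the entropy and the first variation of the area raise $4G_N\Sg$ by at most $O(G_Ns\,\varepsilon A)$. The second variation lowers it by roughly $\frac12\varepsilon^2\left[\int(8\pi G_N\rho+\Lambda)\,dA-4\pi(1-g)\right]$ or more. If the bracket is positive and of order $G_N\rho A$, the second effect wins for $\varepsilon\gg s/\rho\sim\beta$, and $I$ cannot be minimal.

In general, the deformation must be made within the slice provided by (M1). That slice depends on $R$. It may be nearly null, and its curvature is not bounded. We need an estimate that is uniform over all slices through $\sigma$.

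\paragraph{Statement}
Let $u$ be the unit vector along the projection of $U$ onto the normal plane of $\sigma$. Let $n$ be the unit normal orthogonal to $u$ that points away from $I$. The normal connection is $\omega(e)=n\cdot\nabla_eu$. We write normal vectors as
\begin{equation}
X=x\,n+t\,u~,\qquad |X|^2\equiv x^2+t^2~.
\end{equation}
Away from $\sigma$, norms refer to components in an orthonormal frame $(u,n,e_1,e_2)$ that is parallel transported along the normal geodesics.

Let $L$ be any length with the following three properties. Every sufficiently small length has them.
\begin{enumerate}
\item The normal exponential map embeds $\{|X|\leq L\}$ as a tube that meets no other component of $\partial I$.
\item On $\sigma$, the norms of $B_n$, $B_u$, and $\omega$ are at most $L^{-1}$.
\item In the tube, the Riemann tensor and its covariant derivative have norms at most $L^{-2}$ and $L^{-3}$.
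\end{enumerate}
Define the dimensionless numbers
\begin{equation}
\eta=4G_NL\,\sup_{\rm tube}|s^a|~,\qquad w=\min\Big\{1,\ 8\pi G_NL^2\min_\sigma(\rho+p)\Big\}~.
\end{equation}
We will show that there are positive numerical constants $c$ and $C$, independent of $M$, $I$, and $R$, such that if
\begin{equation}\label{regime}
0<\eta\leq c\,w^3~,
\end{equation}
then a component $\sigma$ of genus $g$ obeys
\begin{equation}\label{c6}
\int_\sigma(8\pi G_N\rho+\Lambda)\,dA\leq4\pi(1-g)+C\sqrt\eta\;\frac{A(\sigma)}{L^2}~.\qquad\mbox{(Condition 6)}
\end{equation}
For radiation with $L\sim(G_N\rho)^{-1/2}$, we have $w\sim1$ and $\eta\sim\beta/L\sim(l_P/L)^{1/2}$, where $l_P=G_N^{1/2}$. Then Eq.~\eqref{regime} is simply the requirement of semiclassicality.

In the derivation we set $L=1$. The symbols $C$ and $O(\cdot)$ involve only numerical constants, which may change from line to line.

\paragraph{Metric near $\sigma$}
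We label points of the tube by $(y,x,t)$, with $y\in\sigma$. Consider a displacement $(e,\dot x,\dot t)$, with $e$ tangent to $\sigma$. The normal part of the covariant change in $X$ is
\begin{equation}\label{Y}
Y=Y_n\,n+Y_u\,u~,\qquad Y_n=\dot x+t\,\omega(e)~,\qquad Y_u=\dot t+x\,\omega(e)~.
\end{equation}
The corresponding spacetime vector is $Z(1)$, where $Z(\lambda)$ is the Jacobi field along $\exp_y(\lambda X)$ with $Z(0)=e$ and $Z'(0)=B_Xe+Y$.

In the parallel frame, $Z''=-\mathcal E(\lambda)Z$, where $\mathcal E(\lambda)={\rm Riem}(\,\cdot\,,X)X$. By the third property of $L$, we have $\mathcal E(\lambda)=O(|X|^2)$ and $\mathcal E(\lambda)-\mathcal E(0)=O(|X|^3)$. Integrating twice,
\begin{equation}
Z(1)=e+B_Xe+Y-\tfrac12\mathcal E(0)e+O\big(|X|^3|e|+|X|^2|Y|\big)~.
\end{equation}
Let $E_X$ be the tangential block of $\mathcal E(0)$. Since $Y$ is orthogonal to $e+B_Xe$, the line element is
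\begin{equation}\label{metric}
ds^2=|e+B_Xe|^2-e\cdot E_Xe+Y_n^2-Y_u^2+O\big(|X|^3|e|^2+|X|^2|e||Y|+|X|^2|Y|^2\big)~.
\end{equation}

\paragraph{The deformed region}
Let $\Sigma$ be the slice of (M1). For $|X|$ below a numerical constant, the metric is close to $|e|^2+\dot x^2-\dot t^2$. Points with $t>|x|$ lie in the chronological future of $\sigma$, and points with $t<-|x|$ lie in its past. Near $\sigma$, the achronal slice $\Sigma$ is therefore a graph $t=t_\Sigma(y,x)$, with $|t_\Sigma|\leq|x|$ and with gradient bounded by $C$.

Fix a small numerical constant $c_1$, to be specified below, and set
\begin{equation}
\delta=c_1w~,\qquad\varepsilon=\sqrt\eta~.
\end{equation}
We take $c\leq c_1^3$, so that Eq.~\eqref{regime} gives $\varepsilon\leq\delta^{3/2}$. Consider the wall
\begin{equation}\label{wall}
x=\sqrt{\varepsilon^2+(1-\delta)t^2}~.
\end{equation}
For $\delta=0$ this would be the set of points at proper distance $\varepsilon$ from $\sigma$, which a nearly null slice need not meet within the tube. For $\delta>0$ the wall crosses the light cones $|t|=x$ at $|t|=\varepsilon/\sqrt\delta$. Between these crossings,
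\begin{equation}\label{size}
X\cdot X=\varepsilon^2-\delta t^2\geq0~,\qquad|X|\leq\varepsilon+2|t|\leq3\delta~.
\end{equation}

At fixed $y$, the wall is a curve with $ds^2\leq[-\delta+O(\delta^2)]\,\dot t^2$, which is timelike for small $c_1$. It runs from the past of $\sigma$ to its future, so it meets $\Sigma$ exactly once, at a point with $|t|\leq x$. These points form a Lipschitz surface $\sigma'$, given by functions $x(y)$ and $t(y)$.

Let $J$ be the union of $I$ with the collar of $\Sigma$ between $\sigma$ and $\sigma'$. Since the gradient of $t_\Sigma$ is bounded, $4G_N\Phi(J\setminus I)\leq C\eta\int_\sigma x\,dA$. Property (M1) and Eq.~\eqref{lipschitz} then give
\begin{equation}\label{minimal}
0\leq A(\sigma')-A(\sigma)+C\eta\int_\sigma|X|\,dA~.
\end{equation}

\paragraph{Area of the deformed boundary}
The gradients of $x(y)$ and $t(y)$ depend on the unknown slice. We now show that they cannot raise the area appreciably.

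Differentiating Eq.~\eqref{wall} along $\sigma'$ gives $\dot x=q\,\dot t$, where $q=(1-\delta)t/x$ obeys $|q|\leq1-\delta$. By Eq.~\eqref{Y},
\begin{equation}
Y_n=q\,Y_u+\delta\,t\,\omega(e)~.
\end{equation}
Convexity of the square implies $Y_n^2\leq(1-\delta)Y_u^2+\delta t^2|e|^2$. Multiplying by $1+\delta/2$ and rearranging, we find
\begin{equation}
Y_n^2-Y_u^2\leq-\frac\delta2|Y|^2+2\delta t^2|e|^2~.
\end{equation}
The negative term absorbs the errors in Eq.~\eqref{metric} that involve $Y$. Indeed, for $|X|\leq3\delta$ and small $c_1$,
\begin{equation}
C|X|^2|Y|^2\leq\frac\delta4|Y|^2~,\qquad C|X|^2|e||Y|\leq\frac\delta4|Y|^2+3C^2|X|^3|e|^2~.
\end{equation}
Hence the induced metric of $\sigma'$ is bounded above, almost everywhere, by the matrix
\begin{equation}
(1+B_X)^2-E_X+2\delta t^2+C|X|^3~.
\end{equation}
The induced metric is nonnegative because $\Sigma$ is achronal, so its determinant is at most that of this matrix. Using $\det(1+B_X)=1+\theta_X+\det B_X$, we obtain
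\begin{equation}\label{dA}
\frac{dA'}{dA}\leq1+\theta_X+\det B_X-\tfrac12\tr E_X+2\delta t^2+C|X|^3~.
\end{equation}
The right side contains no derivatives of $x(y)$ or $t(y)$.

\paragraph{Einstein's equation}
Let $\tilde X=t\,n+x\,u$. This is a causal vector orthogonal to $X$, with $\tilde X\cdot\tilde X=-X\cdot X$. Let $\kappa_\sigma$ be the Gaussian curvature of $\sigma$, and let $\kappa_M$ be the spacetime sectional curvature of its tangent plane.

For a unit timelike vector $v$, the quantity $G_{ab}v^av^b$ is the sum of the sectional curvatures of three mutually orthogonal planes normal to $v$. This fact and the Gauss equation read
\begin{align}
G_{ab}\tilde X^a\tilde X^b&=(X\cdot X)\,\kappa_M+\tr E_X~,\\
(X\cdot X)\,\kappa_\sigma&=(X\cdot X)\,\kappa_M+\det B_X-\det B_{\tilde X}~.
\end{align}
Both extend to null $X$ by continuity. Eliminating $\kappa_M$,
\begin{equation}\label{identity}
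2\det B_X-\tr E_X=(X\cdot X)\,\kappa_\sigma-G_{ab}\tilde X^a\tilde X^b+\det B_X+\det B_{\tilde X}~.
\end{equation}

By Eq.~\eqref{c23} and linearity, $|\theta_X|$ and $|\theta_{\tilde X}|$ are at most $C\eta|X|$. A symmetric $2\times2$ matrix obeys $\det B\leq(\tr B)^2/4$, so the last two terms in Eq.~\eqref{identity} are at most $C\eta^2|X|^2$.

Our choice of frame gives $U\cdot n=0$ and $|U\cdot u|\geq1$, so $(U\cdot\tilde X)^2\geq x^2$. Then Eq.~\eqref{stress} and Einstein's equation imply
\begin{equation}
G_{ab}\tilde X^a\tilde X^b\geq(8\pi G_N\rho+\Lambda)\,X\cdot X+w\,t^2~.
\end{equation}
Define
\begin{equation}
D=8\pi G_N\rho+\Lambda-\kappa_\sigma~.
\end{equation}
We have $D\leq C$, because $8\pi G_N\rho+\Lambda\leq G_{ab}u^au^b$ and because the Gauss equation bounds $|\kappa_\sigma|$. By Eq.~\eqref{size}, it follows that $-(X\cdot X)D\leq-\varepsilon^2D+C\delta t^2$. The same equation gives $|X|^3\leq C(\varepsilon^3+\delta t^2)$. Inserting these estimates into Eqs.~\eqref{minimal}, \eqref{dA}, and \eqref{identity}, we find
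\begin{equation}
0\leq\int_\sigma\left[-\frac{\varepsilon^2}2D-\left(\frac w2-C\delta\right)t^2+C\eta\,(\varepsilon+|t|)+C\varepsilon^3\right]dA~.
\end{equation}

The constant $C$ does not depend on $c_1$, so we may choose $c_1$ small enough that $C\delta\leq w/4$. The unknown function $t(y)$ now drops out, since $-wt^2/4+C\eta|t|\leq C^2\eta^2/w$. Therefore
\begin{equation}\label{final}
\int_\sigma D\,dA\leq C\left(\frac\eta\varepsilon+\frac{\eta^2}{w\varepsilon^2}+\varepsilon\right)A(\sigma)\leq C\sqrt\eta\,A(\sigma)~,
\end{equation}
where we used $\varepsilon=\sqrt\eta$ and $\eta\leq w^2$. By the Gauss-Bonnet theorem, $\int_\sigma\kappa_\sigma\,dA=4\pi(1-g)$. Restoring $L$, we obtain Condition 6.

For radiation with $w\sim1$, the depth of the deformation is $\varepsilon L\sim\sqrt{\beta L}\gg\beta$, as the extensive approximation requires. Indeed, adding a surface term of order $s\beta A$ to Eq.~\eqref{lipschitz} would only change the coefficient of the middle term in Eq.~\eqref{final}.

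\subsection{Consequences for Either Sign of the Cosmological Constant}

Suppose that $p\leq\rho$. Then $8\pi G_N\rho\geq w/2L^2$ on $\sigma$, and the correction in Eq.~\eqref{c6} can be written as a relative one. With $\bar\rho$ the mean of $\rho$ over $\sigma$,
\begin{equation}\label{relative}
(1-\zeta)\,8\pi G_N\bar\rho+\Lambda\leq\frac{4\pi(1-g)}{A(\sigma)}~,\qquad\zeta\equiv\frac{2C\sqrt\eta}{w}~.
\end{equation}
Decreasing $c$ if necessary, Eq.~\eqref{regime} ensures $\zeta\leq1/2$. For radiation with $w\sim1$, we have $\zeta\sim(l_P/L)^{1/4}$.

If $g\geq1$, or if $A(\sigma)\gg1/(G_N\bar\rho)$, then Eq.~\eqref{relative} requires $\Lambda\lesssim-8\pi G_N\bar\rho$. The vacuum energy must cancel the matter energy on the boundary. The FRW islands of Refs.~\cite{HJS,BW} have large boundaries, and at their turnaround time $\Lambda\approx-8\pi G_N\rho$, so this coefficient is optimal.

The FRW islands also show that some correction term in Eq.~\eqref{c6} is unavoidable. For a hemisphere of the closed turnaround slice, the left side equals $12\pi$ rather than $4\pi$. There is no conflict, because Condition 1 forces $A/L^2\gtrsim\eta^{-2}$ for that island. We do not claim that the power $\sqrt\eta$ is optimal.

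If $\Lambda\geq0$, the left side of Eq.~\eqref{relative} is positive. Hence
\begin{equation}\label{sphere}
g=0~,\qquad A(\sigma)\leq\frac{4\pi}{(1-\zeta)\,8\pi G_N\bar\rho+\Lambda}~.
\end{equation}
For radiation of uniform density, define
\begin{equation}\label{b}
b=(8\pi G_N\rho+\Lambda)^{-1/2}~.
\end{equation}
Each boundary sphere has area radius at most about $b$. Yet Condition 1 requires a volume per unit boundary area of at least $1/(4G_Ns)\geq\frac{3\pi}2Tb^2$, which is much larger than $b$ when $Tb\gg1$. The island must be a large volume behind narrow openings, such as a bag of gold or a long tube.

\subsection{Islands That Attain the Bound}
\label{examples}

Let $F$ be a closed orientable surface with a metric $d\Omega_k^2$ of constant curvature $k\in\{1,0,-1\}$. On $\Sigma_0=F\times S^1$, take time-symmetric initial data with metric
\begin{equation}
dz^2+r(z)^2d\Omega_k^2~,
\end{equation}
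and with radiation at rest at uniform density $\rho$. The only nontrivial constraint is
\begin{equation}\label{warped}
\frac{k-r'^2}{r^2}-\frac{2r''}{r}=8\pi G_N\rho+\Lambda~.
\end{equation}
Each solution has a time-symmetric development under the Einstein-Euler equations~\cite{FB}. We use two families of solutions, with all length scales large compared to $\beta$.

In the first, $r=r_0$ is constant, with $k/r_0^2=8\pi G_N\rho+\Lambda$. Every genus occurs for suitable $\Lambda$. For $\Lambda\geq0$ we have $k=1$ and $r_0=b$.

In the second, $k=1$, $\Lambda\geq 0$, and $r_0$ is any radius below $b$. Eq.~\eqref{warped} is solved by
\begin{equation}
r'^2=1-\frac{2m}r-\frac{r^2}{3b^2}~,\qquad2m=r_0-\frac{r_0^3}{3b^2}~.
\end{equation}
The right side is positive between two simple zeros, one at $r_0$ and one in $(b,\sqrt3\,b)$. So $r(z)$ is periodic with minimum $r_0$, and the circle may contain any whole number of periods. These are the familiar metrics of constant scalar curvature on $S^2\times S^1$~\cite{Schoen}. For $r_0\ll b$, they describe a ring of closed FRW turnaround slices joined by thin necks.

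In either family, let $I_0=F\times[z_1,z_2]$, where $r(z_1)=r(z_2)=r_0$. Following Refs.~\cite{HJS,BW}, we purify the radiation by a time-symmetric thermofield double, with the static spacetime $\mathbb R\times\Sigma_0$ as the reference. Let $R$ be the copy of $I_0$. At the extensive level, $I_0\cup R$ is pure. For any $J\subset\Sigma_0$, it follows that
\begin{equation}\label{tfd}
S(J\cup R)=S(J\setminus I_0)+S(I_0\setminus J)=s\,V(J\triangle I_0)~,
\end{equation}
where $V$ is the volume and $\triangle$ the symmetric difference.

We now minimize over regions $J$ of arbitrary shape. Let $J_y$ be the intersection of $J$ with the circle above $y\in F$. The two-form $r^2d\Omega_k$ has unit norm, so the integral of its absolute value over $\partial J$ is at most $A(\partial J)$. Hence
\begin{equation}
4G_N\Sg(J\cup R)\geq\int_Fd\Omega_k\Bigg[\sum_{z\in\partial J_y}r(z)^2+4G_Ns\int_{J_y\triangle[z_1,z_2]}r^2\,dz\Bigg]~,
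\end{equation}
with equality for $J=I_0$.

If $J_y$ has endpoints, it has at least two. Then the bracket is at least $2r_0^2$, with equality only for $J_y=[z_1,z_2]$. If $J_y$ is empty or is the whole circle, the bracket exceeds $2r_0^2$ provided that
\begin{equation}\label{sufficient}
\frac{A(\partial I_0)}{4G_N}<s\,\min\{V(I_0),V(\bar I_0)\}~.
\end{equation}
This holds once $I_0$ and its complement are long enough. Then $I_0$ is the unique minimizer on $\Sigma_0$, and in particular it beats $\varnothing$ and $\Sigma_0$.

As in the FRW examples, the kink of Eq.~\eqref{tfd} at $J=I_0$ is rounded on the scale $\beta$~\cite{HJS}. The minimum is then stationary under deformations within $\Sigma_0$, and it coincides with $I_0$ to that accuracy. Time reflection makes it stationary in the time direction as well, so it is quantum extremal. By (M2), any other quantum extremal region has at least the generalized entropy of some $J\subset\Sigma_0$, so it cannot do better. Thus $I_0$ is a proper island.

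To summarize, in the first family each boundary component has Gaussian curvature $8\pi G_N\rho+\Lambda$, so
\begin{equation}
\int_\sigma(8\pi G_N\rho+\Lambda)\,dA=4\pi(1-g)~.
\end{equation}
Sending $l_P\to0$ at fixed local geometry, while lengthening the circle, takes $\eta\to0$ at fixed $w$ and $A/L^2$. So Condition 6 is sharp for every genus. For each $\Lambda\geq0$, the second family shows that every smaller area allowed by Eq.~\eqref{sphere} also occurs, as long as it is large on the thermal scale.

\section{Homogeneous Universes}
\label{hom}

We now take $\Lambda\geq0$ and suppose that $M$ is foliated by homogeneous Cauchy slices, or by quotients of them. The matter shares the symmetry, but it may move relative to the slices. Such a universe belongs either to one of the Bianchi types or to the Kantowski-Sachs class~\cite{KS,Collins}. We consider islands whose boundary lies anywhere in the era where Eq.~\eqref{thermal} holds.

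\subsection{Bianchi Types I--VIII}

The homogeneous slices of every Bianchi type other than IX have $\cR\leq0$~\cite{Milnor,Wald}. This contradicts Eq.~\eqref{c5b}. Hence these universes have no proper islands, of any shape and for any $R$.

Let us compare this with the candidates reported in the literature. By Condition 5, a flat FRW candidate with $\Lambda\geq0$, of the kind studied in Ref.~\cite{BHW}, needs $s|K|\geq2\pi\rho$. For $s=(\rho+p)/T$ and $p\leq\rho$, this means $|K|\geq\pi T$. Such candidates arise only when the thermal wavelength reaches the Hubble scale.

Ref.~\cite{BHS} found candidates in a radiation-filled Bianchi I model with $\Lambda=0$, at times when one direction contracts. The expansion rates used there are $H_i=1/(2t)+\alpha_it_0^{1/2}t^{-3/2}$ with $\sum_i\alpha_i=0$, and $\rho\propto t^{-2}$. These give
\begin{equation}
K^2-K_{ij}K^{ij}=\frac3{2t^2}-\frac{t_0}{t^3}\sum_i\alpha_i^2~.
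\end{equation}
The Hamiltonian constraint therefore holds only in the approximation $\alpha_i^2\ll t/t_0$, whereas contraction requires $\alpha_i^2>t/4t_0$ for some $i$. Our result shows that exact solutions have no such islands in the thermal regime.

\subsection{Bianchi Type IX}
\label{IX}

Type IX slices can satisfy Condition 5. We will show that a slice which does so violates Eq.~\eqref{c14}.

We need an isoperimetric estimate, which follows from a standard averaging argument on groups (compare Ref.~\cite{CSC}). Suppose that a compact group acts transitively on a closed slice $\Sigma$ and preserves its volume form. Suppose also that each group element $h$ is the time-one flow of a divergence-free vector field of norm at most $d(h)$. Dividing the flow into many small steps and using the triangle inequality, we have
\begin{equation}
V(J\triangle hJ)\leq d(h)\,A(\partial J)~.
\end{equation}
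By transitivity, the Haar average of the left side is $2V(J)V(\bar J)/V(\Sigma)$, which is at least $\min\{V(J),V(\bar J)\}$. Let $\bar d$ be the average of $d(h)$. If $s_N$ is uniform on $\Sigma$, then Eq.~\eqref{c14} can hold only if
\begin{equation}\label{dbar}
4G_Ns_N\,\bar d>1~.
\end{equation}

A type IX slice is $SU(2)$ with a left-invariant metric. (For a quotient, we lift $J$ to $SU(2)$, which preserves Eq.~\eqref{c14}.) On a given slice, the metric can be diagonalized, with principal scale factors $a_1\geq a_2\geq a_3$. We normalize these so that $a_1=a_2=a_3=a$ is a round sphere of radius $2a$. The scalar curvature~\cite{Milnor} is
\begin{equation}\label{RIX}
\cR=\frac{4a_2^2a_3^2-(a_1^2-a_2^2-a_3^2)^2}{2a_1^2a_2^2a_3^2}\leq\frac2{a_1^2}~.
\end{equation}

Let $SU(2)$ act by right translations. These preserve volume, and they are generated by left-invariant vector fields. The norm of such a field is at most its norm in the round metric of radius $2a_1$. So we may take $d(h)$ to be the distance from $h$ to the identity in that round metric. Its average is half the diameter, $\bar d=\pi a_1$.

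If a proper island exists, Eqs.~\eqref{dbar} and \eqref{RIX} imply that on every homogeneous slice,
\begin{equation}
\cR<32\pi^2G_N^2s_N^2~.
\end{equation}
On the slices that meet $\partial I$, Eq.~\eqref{thermal} bounds the right side by $8\pi G_N\rho_N$. This contradicts Eq.~\eqref{c5b}. Hence type IX universes have no proper islands either.

\subsection{Kantowski-Sachs}

Finally, consider
\begin{equation}
ds^2=-dt^2+a(t)^2dz^2+r(t)^2d\Omega^2
\end{equation}
on $S^2\times S^1$, with radiation and any $\Lambda\geq0$. Suppose that $t=0$ is a moment of time symmetry. Let $\ell$ be the proper length of the circle at that time, and let $s$ and $T$ be the entropy density and temperature. This is the first family of Sec.~\ref{examples}, so $r(0)=b$. Einstein's equation leaves $\ell$ free.

By Eq.~\eqref{sufficient}, a slab $S^2\times[z_1,z_2]$ at $t=0$ is the island of its thermofield partner if its proper length $\ell_I$ obeys
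\begin{equation}
\frac1{2G_Ns}<\ell_I<\ell-\frac1{2G_Ns}~.
\end{equation}
Hence proper islands exist whenever
\begin{equation}\label{KSyes}
\ell>\frac1{G_Ns}~.
\end{equation}

For the converse, apply Eq.~\eqref{dbar} to the slice $t=0$ and the group $SO(3)\times U(1)$. A rotation is generated by a vector field of norm at most $\pi b$, and the mean length of a translation is $\ell/4$. So $\bar d\leq\ell/4+\pi b$. A proper island of any shape, at any time, and for any $R$ therefore requires
\begin{equation}\label{KSno}
\ell>\frac1{G_Ns}-4\pi b~.
\end{equation}
The two thresholds differ by the fraction $4\pi G_Nsb\leq2/(3Tb)$, which is of the order already neglected in the extensive approximation. For $\Lambda=0$, Eq.~\eqref{KSyes} reads $\ell>6\pi Tb^2$.

To summarize, among homogeneous universes with $\Lambda\geq0$ in the thermal regime, proper islands occur in the Kantowski-Sachs class and in no other. Condition 5 demands positive curvature on the horizon scale, while Conditions 1 and 4 demand an extent of order $1/(G_Ns)$, which is far larger. A homogeneous three-sphere cannot provide both, because its curvature limits its size. The product of a sphere with a long circle can.

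\end{document}
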